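\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dc}{{\mathcal D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{On the evolution of K\"ahler potentials in complex time:\\
a short proof of the Mour\~ao--Nunes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
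Mour\~ao and Nunes showed that the flow of a real analytic Hamiltonian on a compact real analytic
K\"ahler manifold, continued to small complex time $\tau$, produces K\"ahler structures
$(\omega,J_\tau)$ with explicit local potentials $\kappa_\tau$. We give a short, self-contained proof.
It rests on the fact that a $k$-form has no $(0,k)$-part exactly when its product with a holomorphic
volume form vanishes, and that this equation is holomorphic in $\tau$. The case $k=2$ gives the K\"ahler
condition, and the case $k=1$ gives the formula for $\kappa_\tau$. The geodesic equation in imaginary
time follows.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamiltonian evolution in complex time is a tool shared by two subjects.

In K\"ahler geometry it goes back to Semmes \cite{Se} and Donaldson \cite{Do1}, who used it as a formal
solution of the Cauchy problem for geodesics of the Mabuchi metric \cite{M}. For real analytic data this
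problem can be solved for short time by the Cauchy--Kovalevskaya theorem (see \cite{AT}), or by the
geometric construction of Burns, Lupercio and Uribe \cite{BLU}. Rubinstein and Zelditch \cite{RZ} describe
the lifespan of a solution in terms of holomorphic extensions of Hamiltonian orbits.

In quantization it goes back to Thiemann \cite{Th}. Hall and Kirwin \cite{HK1,HK2} used it to construct
complex structures on tubes in cotangent bundles, and it has since been applied to toric manifolds
\cite{KMN} and to quantum Hall states \cite{MMNP}.

The general theorem for compact real analytic K\"ahler manifolds is due to Mour\~ao and Nunes
\cite[Theorem 4.1]{MN}. It states that the evolved complex structures $J_\tau$ remain K\"ahler for the
fixed symplectic form, and it gives their K\"ahler potentials $\kappa_\tau$ explicitly. Their proof builds
$J_\tau$ with Gr\"obner's theory of Lie series \cite{G}, extends that theory to Hamiltonian vector fields,
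obtains a frame of $(0,1)$-vectors from Poisson brackets, and verifies the formula on this frame.

In this note we replace these steps by two applications of the identity theorem. The first glues the
complexified flow (Theorem \ref{flow}). The second shows that the absence of a $(0,k)$-part persists from
real to complex time (Lemma \ref{type}). The theorem of Mour\~ao and Nunes (Theorem \ref{main}) is then
this lemma applied to two forms: the symplectic form, and the continuation of the pull-back of
$i\partial\kappa_0$ by the real flow. The latter turns out to be $i\partial_\tau\kappa_\tau$.

We also reprove the existence of $J_\tau$ \cite[Theorem 2.6]{MN} and the geodesic property
\cite[Proposition 9.1]{MN}, and no result of \cite{MN} is assumed. Section \ref{relation} compares the
argument with earlier ones and identifies the ideas taken from them.

\section{Complex time flows and types of forms}

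Let $(M,J_0)$ be a compact complex manifold of complex dimension $n$, and let $X$ be an analytic real vector
field on $M$ with flow $\varphi_t$. Throughout, ``analytic'' means real analytic,
$D_r=\{\tau\in\C:|\tau|<r\}$, and $d$ is the exterior derivative on $M$. We use two classical facts.

\begin{itemize}
\item[(A)] The flow of an analytic vector field is jointly analytic in time and in the initial point
(Cauchy; see \cite[Theorem 1.1]{IY}).
\item[(B)] Two holomorphic maps from $D_r$ to a complex manifold which agree for small real $\tau$ are equal
(the identity theorem).
\end{itemize}

\begin{definition}
A holomorphic family on $D_r\times V$, with $V\subset M$ open, is a family of complex valued functions or
forms $\beta_\tau$ on $V$ which is smooth in $(\tau,p)$ and holomorphic in $\tau$. For an analytic function
$f$, we say that $e^{\tau X}\cdot f$ is defined on $D_r\times V$ if the Lie series
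$\sum_{k\geq0}\tau^kX^k(f)/k!$ is the Taylor series of such a family.
\end{definition}

Holomorphic families are closed under $d$, $d/d\tau$, wedge products and contraction with $X$.
If $f$ is analytic near $p$, then $e^{\tau X}\cdot f$ is defined and analytic on a neighbourhood of $(0,p)$,
where it equals $f\circ\varphi_t$ for real $\tau=t$. Indeed, by (A) we can expand $f\circ\varphi_t$ in a power
series about $(0,p)$ and let $t$ be complex, and its $k$-th derivative in $t$ at $t=0$ is $X^k(f)$.

\begin{theorem}\label{flow}
For some $T>0$, the flow of $X$ extends uniquely to an analytic map
$$
D_T\times M\to M,\qquad (\tau,p)\mapsto\varphi_\tau(p),
$$
holomorphic in $\tau$, and every $\varphi_\tau$ is a diffeomorphism. Put $J_\tau=\varphi_\tau^*J_0$, so that
$\varphi_\tau:(M,J_\tau)\to(M,J_0)$ is a biholomorphism. Around each point there are $J_0$-holomorphic
coordinates $z=(z^1,\dots,z^n)$ such that, on a smaller neighbourhood and for all $\tau\in D_T$,
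\begin{equation}\label{coord}
z_\tau:=z\circ\varphi_\tau=e^{\tau X}\cdot z
\end{equation}
are $J_\tau$-holomorphic coordinates.
\end{theorem}

\begin{proof}
By compactness, there are $T>0$ and a finite cover of $M$ by open sets $V$, each inside a holomorphic chart
$(U,z)$, such that $e^{\tau X}\cdot z$ is analytic on $D_T\times V$, takes values in $z(U)$, and equals
$z\circ\varphi_t$ for real $\tau=t$. Set $\varphi_\tau=z^{-1}\circ(e^{\tau X}\cdot z)$ on $V$. If $p$ lies in two
of these sets, the two holomorphic maps $\tau\mapsto\varphi_\tau(p)$ agree for real $\tau$, hence everywhere
by (B). So the extension is well defined, and it is unique for the same reason.

It remains to decrease $T$ so that $\varphi_\tau$ is a diffeomorphism. As $\varphi_0={\rm id}$, the map
$(\tau,p)\mapsto(\tau,\varphi_\tau(p))$ is a local diffeomorphism near $\{0\}\times M$. If
$\varphi_{\tau_k}(p_k)=\varphi_{\tau_k}(q_k)$ with $p_k\neq q_k$ and $\tau_k\to0$, then $p_k$ and $q_k$ have a common
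limit along a subsequence, contradicting local injectivity. Thus, for small $\tau$, $\varphi_\tau$ is an
injective local diffeomorphism. It is onto because it maps each component of $M$ to an open and closed subset
of that component.
\end{proof}

\begin{remark}
By (B), $f\circ\varphi_\tau=e^{\tau X}\cdot f$ near $(0,p)$ for every function $f$ which is $J_0$-holomorphic
near $p$. Conversely, (\ref{coord}) determines both $\varphi_\tau$ and $J_\tau$. They are therefore the objects
of \cite[Theorem 2.6]{MN}.
\end{remark}

The tensor $J_\tau$ does not depend holomorphically on $\tau$ in general. Nevertheless, we have the following.

\begin{lemma}\label{type}
Let $\beta_\tau$ be a holomorphic family of $k$-forms on $D_r\times V$, with $r\leq T$, and let $p\in V$.
If the $(0,k)$-part of $\beta_\tau$ with respect to $J_\tau$ vanishes at $p$ for small real $\tau$, then it
vanishes at $p$ for all $\tau\in D_r$.
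\end{lemma}

\begin{proof}
Take the coordinates (\ref{coord}) near $p$. The product with $dz_\tau^1\wedge\dots\wedge dz_\tau^n$ kills every
monomial containing some $dz^j_\tau$, and it is injective on forms of type $(0,k)$. So the condition is
$$
\beta_\tau\wedge dz_\tau^1\wedge\dots\wedge dz_\tau^n=0\quad\text{at }p.
$$
The left hand side is a holomorphic map $D_r\to\Lambda^{n+k}T_p^*M\otimes\C$, and (B) applies.
\end{proof}

\section{Evolution of K\"ahler structures and potentials}

Let $\omega$ be an analytic K\"ahler form on $(M,J_0)$, let $h:M\to\R$ be analytic, and take $X=X_h$, where
$\iota_X\omega=dh$. We write $\partial_\tau,\bar\partial_\tau$ for the Dolbeault operators of $J_\tau$ and put
$\gamma_\tau=\omega(\cdot,J_\tau\cdot)$.

\begin{theorem}[Mour\~ao--Nunes]\label{main}
Let $T$ and $J_\tau$ be as in Theorem \ref{flow}.
\begin{itemize}
\item[(i)] For every $\tau\in D_T$, the form $\omega$ is a K\"ahler form on $(M,J_\tau)$.
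\item[(ii)] Let $\kappa_0$ be a local real valued analytic function with $\omega=i\partial_0\bar\partial_0\kappa_0$,
and let $\theta=\re(i\partial_0\kappa_0)$, so that $d\theta=-\omega$. Set
\begin{equation}\label{formula}
\alpha_\tau=\int_0^\tau e^{\sigma X}\cdot\theta(X)\,d\sigma,\qquad
\psi_\tau=-\frac i2\,e^{\tau X}\cdot\kappa_0+\tau h-\alpha_\tau,\qquad
\kappa_\tau=-2\im\psi_\tau .
\end{equation}
Then $\omega=i\partial_\tau\bar\partial_\tau\kappa_\tau$ on every set $D_r\times V$, $r\leq T$, on which the two Lie
series in (\ref{formula}) are defined.
\end{itemize}
\end{theorem}

\begin{remark}\label{conv}
Given potentials $\kappa_0$ whose domains cover $M$, compactness gives a cover by such sets $V$ with a common
radius $r$. After replacing $T$ by $r$, formula (\ref{formula}) provides a K\"ahler potential near every point for
every $\tau\in D_T$.

Note also that $\theta^{(0,1)}=-\frac i2\bar\partial_0\kappa_0$. The statement of \cite[Theorem 4.1]{MN} prints the
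opposite sign, but its proof uses this one, which is forced by $d\theta=-\omega$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For real $t$ we have $\omega=\varphi_t^*\omega$, so $\omega$ has type $(1,1)$ for $J_t=\varphi_t^*J_0$. By
Lemma \ref{type}, applied to the constant family $\omega$, it has no $(0,2)$-part for any $J_\tau$. Being real, it
has type $(1,1)$. Hence $\gamma_\tau$ is symmetric. It is also nondegenerate, so its signature is constant on $D_T$,
and it is positive definite because $\gamma_0$ is.

(ii) Consider the holomorphic family of $1$-forms
$$
\lambda_\tau=\theta-d\psi_\tau,\qquad\text{with}\qquad \lambda_0=\theta+\tfrac i2\,d\kappa_0=i\partial_0\kappa_0 .
$$
Cartan's formula gives ${\mathcal L}_X\theta=d(\theta(X)-h)$. Since $h$ is constant along the flow, this integrates
to $\varphi_t^*\theta=\theta+d(\alpha_t-th)$, near any given point of $V$ and for small real $t$. Adding
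$\frac i2d(\kappa_0\circ\varphi_t)$ to both sides, we get
\begin{equation}\label{real}
\varphi_t^*\lambda_0=\lambda_t .
\end{equation}
So $\lambda_t$ has type $(1,0)$ for $J_t$. By Lemma \ref{type}, $\lambda_\tau$ has type $(1,0)$ for $J_\tau$ for all
$\tau\in D_r$. A $(1,0)$-form is determined by its imaginary part, and
$\im\lambda_\tau=\frac12d\kappa_\tau=\im(i\partial_\tau\kappa_\tau)$. Therefore
\begin{equation}\label{key}
\lambda_\tau=i\partial_\tau\kappa_\tau ,
\end{equation}
and $\omega=-d\theta=-d\lambda_\tau=i\partial_\tau\bar\partial_\tau\kappa_\tau$.
\end{proof}

\begin{example}
The signs can be checked on the (noncompact) plane of \cite[Example 7.1]{MN}. Take $z=x+iy$,
$\omega=dx\wedge dy$, $h=y^2/2$ and $\kappa_0=y^2$. Then $X=y\,\partial/\partial x$, $\theta=y\,dx$ and
$$
z_\tau=x+(i+\tau)y,\qquad \psi_\tau=-\tfrac12(i+\tau)y^2,\qquad \lambda_\tau=y\,dz_\tau,\qquad
\kappa_\tau=(1+\im\tau)\,y^2 .
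$$
\end{example}

\begin{remark}
The Hamiltonians in \cite{MN} are real, but Theorem \ref{main} also holds for complex analytic-coefficient
combinations $h=h_1+ih_2$, with $h_1,h_2$ real valued and analytic. For small $a\in\R^2$, let $\varphi_a$, $\alpha_a$
and $\psi_a$ be the flow and the functions (\ref{formula}) at time $1$ for the real Hamiltonian $a_1h_1+a_2h_2$, with
vector field $X_a$. By (A), applied on $\R^2\times M$, they are analytic in $(a,p)$, so they extend holomorphically to
small $a\in\C^2$. Since (B) holds for polydiscs centred at $0\in\C^2$, the proofs of Theorem \ref{flow},
Lemma \ref{type} and Theorem \ref{main} apply with $a$ in place of $\tau$. The terms of degree $k$ in $a$ of
$f\circ\varphi_a$ and $\alpha_a$ are $X_a^k(f)/k!$ and $X_a^{k-1}(\theta(X_a))/k!$. Setting $a=(\tau,i\tau)$ therefore gives
(\ref{coord}) and (\ref{formula}) for $h$.
\end{remark}

\section{The geodesic equation in imaginary time}

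Let $h$ be real. To compare the metrics $\gamma_{is}$, for $s\in(-T,T)$, we move them to the fixed complex manifold
$(M,J_0)$. By Theorem \ref{main}, $\omega_s=(\varphi_{is}^{-1})^*\omega$ is a K\"ahler form for $J_0$, with metric
$\tilde\gamma_s=(\varphi_{is}^{-1})^*\gamma_{is}$. Dots denote derivatives in $s$.

\begin{proposition}\label{geod}
The functions $u_s=-2\int_0^s h\circ\varphi_{i\sigma}^{-1}\,d\sigma$ on $M$ satisfy, for $|s|<T$,
$$
\omega_s=\omega+i\partial_0\bar\partial_0u_s,\qquad \ddot u_s=\tfrac12\|\nabla\dot u_s\|^2_{\tilde\gamma_s}.
$$
Thus $\omega_s$ is a geodesic for the Mabuchi metric, with initial velocity $\dot u_0=-2h$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{deriv}
\frac{dz_\tau}{d\tau}=X(z_\tau),\qquad \frac{d\psi_\tau}{d\tau}=h-\lambda_\tau(X).
\end{equation}
By (B), it suffices to check this for small real $\tau=t$. The first equation is then clear. For the second,
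(\ref{formula}) gives $d\psi_t/dt=h-\lambda_0(X)\circ\varphi_t$, and $\lambda_0(X)\circ\varphi_t=\lambda_t(X)$ by
(\ref{real}).

Consider the real vector field $\dc=\partial/\partial s-J_{is}X$ on $(-T,T)\times M$. Since $dz_{is}$ has type $(1,0)$,
(\ref{deriv}) gives $\dc z_{is}=0$. So $\dc$ is the derivative in $s$ with $z_{is}$ held fixed, that is,
$$
\frac{\partial}{\partial s}\left(F_s\circ\varphi_{is}^{-1}\right)=(\dc F_s)\circ\varphi_{is}^{-1}
$$
for any smooth family of functions $F_s$. By (\ref{key}), $d\kappa_{is}(J_{is}X)=2\im(i\lambda_{is}(X))$. Hence
$$
\dc\kappa_{is}=-2\im\big(ih-i\lambda_{is}(X)\big)-2\im\big(i\lambda_{is}(X)\big)=-2h .
$$
It follows that $u_s=\kappa_{is}\circ\varphi_{is}^{-1}-\kappa_0$ near any given point, for small $s$. Theorem \ref{main}
then gives $\omega_s=\omega+i\partial_0\bar\partial_0u_s$ for small $s$. At each point both sides are analytic in $s$, so
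this holds for $|s|<T$.

Finally, $\dot u_s\circ\varphi_{is}=-2h$, and $J_{is}X$ is the gradient of $h$ for $\gamma_{is}$. Therefore
$$
\ddot u_s\circ\varphi_{is}=\dc(-2h)=2\,dh(J_{is}X)=2\|\nabla h\|^2_{\gamma_{is}}
=\tfrac12\|\nabla\dot u_s\|^2_{\tilde\gamma_s}\circ\varphi_{is},
$$
which is the geodesic equation.
\end{proof}

\section{Relation with earlier approaches}
\label{relation}

\subsection{The Mour\~ao--Nunes approach}

The results proved above, and formula (\ref{formula}) in particular, are those of \cite{MN}. The integrated Cartan
formula for $\theta$ is also taken from the proof given there. The following steps of that proof are no longer needed.

\begin{itemize}
\item To construct $J_\tau$, Gr\"obner's substitution theorem \cite[Theorem 2.4]{MN} is applied to the transition
functions of an atlas. Here the local maps glue by (B), and $J_\tau$ is defined as a pull-back.

\item To prove (i), the Hamiltonian vector fields of the functions $z^j_\tau$ are expressed as convergent Lie series
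\cite[Theorem 3.1 and Lemma 3.4]{MN}. The Poisson brackets of these functions are then shown to vanish, and their
vector fields are identified with a frame of $(0,1)$-vectors. Here Lemma \ref{type} replaces all of this. Positivity
also requires no further decrease of $T$.

\item To prove (ii), the $\bar\partial$-lemma is invoked and $\theta$ is evaluated on that frame, using that
$e^{\tau{\mathcal L}_X}$ is a local automorphism of the algebra of tensor fields. Here Lemma \ref{type} is used a second
time, and all pull-backs of forms in the proof are computed in real time.
\end{itemize}

\subsection{Other approaches}

In \cite{BLU} the diffeomorphisms come from a flow on a holomorphic symplectic complexification of $M$, together with
a moving Lagrangian foliation. In \cite{RZ} the holomorphic extension of the orbits is a hypothesis, and the potential of
the geodesic is recovered with a Green operator. The Cauchy--Kovalevskaya argument \cite{AT} gives the geodesic, but not
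formula (\ref{formula}). None of these tools is used above.

Several ideas are borrowed. Defining $\varphi_\tau$ by extending each orbit holomorphically inside $M$ is the point of
view of \cite{Se,Do1}, as formulated in \cite{RZ}. Proving a statement for real time and then continuing it is the method
of Hall and Kirwin. In particular, they test the involutivity of a continued distribution by a wedge product in
\cite{HK1}, which is the closest precedent we know for Lemma \ref{type}. In \cite{HK2} they obtain K\"ahler potentials for
magnetic flows by continuing an action integral. The form $\partial\kappa$ is central to the Semmes--Donaldson description
of K\"ahler metrics by graphs in a twisted cotangent bundle \cite{Se,Do2}. The last step in the proof of
Proposition \ref{geod}, which differentiates the conservation law $\dot u_s\circ\varphi_{is}=\dot u_0$, is the usual one and
appears in \cite{BLU,MN}.

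\end{document}
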